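# A general linear Lie groupoid for complexes of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Stefani classified two-term representations up to homotopy by maps into a Lie 2-groupoid. For longer complexes the natural classifying object is singular. We show that no Morita equivalence removes these singularities, and we locate them exactly. We then show that a smooth classifying object does exist once the differential is fixed. Every locally real-analytic complex of vector bundles, of any length and with arbitrary jumps in rank, has a finite-dimensional higher Lie groupoid that classifies all representations up to homotopy on it.

## 1. Introduction

Throughout, $M$ is a manifold of pure dimension. $V\to M$ is a graded vector bundle of constant ranks, concentrated in $n$ consecutive degrees. Differentials have degree $+1$. A *ruth* is a unital representation up to homotopy [AC]. We write $|G|$ for the stack presented by a higher groupoid $G$.

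### Known results

For $n=2$, del Hoyo and Stefani [dHS] construct a Lie 2-groupoid $GL(V)$. They identify the ruths of a Lie groupoid $G\rightrightarrows M$ on $V$ with the smooth pseudo-functors $G\to GL(V)$ over $M$, and they ask for the same in higher degrees. The best results known to me for general $n$ are these.

- Benzeghli and Behrend–Getzler (see [BG]) obtain a higher groupoid in schemes from the nerve of a finite-dimensional dg algebra. It is singular in general.
- Del Hoyo and Trentinaglia [dHT] identify ruths with simplicial vector bundles carrying a suitable cleavage.
- Holtrop and Pedregal [HP, Theorem B] construct a contractible Lie $(n+1)$-groupoid with a curvature section. They show that ruths correspond bijectively to smooth functors into the zero locus of the curvature, and they note that this locus is not a higher Lie groupoid. They find a Lie target inside it for the parallel transport of transitive algebroids.

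What is missing is a smooth classifying object, with no equation imposed on the maps, when the rank of the differential jumps.

### New results

Let $E=(V,\partial)$ be a complex. Let $K_E$ be the sheaf of degree-preserving derivations of $V$ that commute with $\partial$. In a local frame it is the kernel of
$$\ell:\Gamma(TM\oplus \mathrm{End}^0V)\to\Gamma(\mathrm{End}^1V),\qquad \ell(v,\alpha)=v(\partial)+\partial\alpha-\alpha\partial .$$
Call $E$ **tame** if $K_E$ locally has a finite resolution by free $C^\infty$-modules of finite rank. Every complex that is real-analytic in suitable local coordinates and frames is tame (Lemma 9).

Let $\mathcal R(G,E)$ be the space of ruths of $G$ with underlying complex $E$, defined in §2. Its paths are the morphisms of ruths whose leading term is the identity.

**Theorem A.** *Let $E$ be tame and put $N=\max(\dim M,n,2)$. There is a finite-dimensional Lie $N$-groupoid $GL^\flat(E)$, canonical up to Morita equivalence, with an atlas $M\to|GL^\flat(E)|$ and the following property. For every Lie $\infty$-groupoid $G$ with $G_0=M$ there is a natural homotopy equivalence*
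$$\mathrm{Map}_{M/}\big(|G|,\,|GL^\flat(E)|\big)\simeq\mathcal R(G,E).$$

The left side is the space of generalized (stack) morphisms under $M$. The groupoid $G$ and its ruths need only be $C^\infty$. The terms of $GL^\flat(E)$ need not be Hausdorff or second countable, but they can be made Hausdorff and paracompact by raising $N$ by one. The manifolds $M$ and $G_k$ are Hausdorff and second countable.

The proof passes through the singular objects $GL(V)\subset gl(V)$ of §2, whose vertices are all differentials on all fibres of $V$. These need no tameness.

**Theorem B.**

1. *The horn maps of $GL(V)$ are surjective submersions, and they are isomorphisms above dimension $n$.*
2. *For every simplicial manifold $G$ with $G_0=M$ there is a trivial Kan fibration, bijective on vertices,*
$$\mathrm{Map}_M(G,gl(V))\to N_{dg}\mathrm{Rep}(G;V).$$

Part 2 extends the correspondence of [dHS] to all lengths, all morphisms and all higher homotopies. The bijection on vertices is in [HP], part 1 is a smooth counterpart of [BG], and part 2 is close to the totalization computed in [BHW]. The main new results are Theorem A and the next theorem, which explains its hypotheses.

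**Theorem C.** *Call a differential* good *if its cohomology is not nonzero in three consecutive degrees.*

1. *The good differentials are open and dense in $GL(V)_0$, and they span a Lie $n$-groupoid.*
2. *No open substack of $|GL(V)|$ containing a bad differential is presented by a Lie $\infty$-groupoid. Hence $GL(V)$ is Morita equivalent to a Lie $\infty$-groupoid if and only if $V$ has no three consecutive nonzero terms.*
3. *Let $GL(E)\subset GL(V)$ be spanned by the fibres of $E$. Let $Y$ be a geometric stack with an atlas $M\to Y$ and a map $Y\to|GL(E)|$ under $M$. Suppose that every ruth on $E$ of a Lie groupoid factors through $Y$ under $M$. Then the stalks of $K_E$ are finitely generated. For some smooth $E$ they are not.*

So in general one must fix the differential, and one must assume some finiteness. I do not know whether tameness itself is necessary.

**Method.** We replace the singular stack of quasi-isomorphisms between fibres of $E$ by a smooth higher stack that receives the same maps from bisubmersions. This imitates the Néron mapping property. The charts are built from flows, as in Androulidakis–Skandalis [AS]. Iterating such charts along a resolution is an idea of Laurent-Gengoux and Louis [LL], who obtain from a singular foliation a Kan object satisfying part of the simplicial identities. Here the mapping property supplies both the coherence and the classification.

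## 2. The singular groupoid and Theorem B

### Definitions

Let $G$ be a simplicial manifold with $G_0=M$ and vertex maps $v_i$. Put
$$A(G)=\bigoplus_m\Gamma\big(G_m,\mathrm{Hom}(v_m^*V,v_0^*V)\big).$$
This is a dg algebra. The product combines cup product and composition with the Koszul sign rule. The differential of an $m$-cochain is $bf=\sum_{i=1}^m(-1)^id_i^*f$.

An element $R$ of total degree 1 is *MC* if $bR+R^2=0$. A ruth is an MC element with $s_0^*R_1=\mathrm{id}$ and $s_j^*R_m=0$ for $m\ge2$. Up to signs this is the definition of [AC]. The ruths form a dg category $\mathrm{Rep}(G;V)$, whose morphisms are the normalized cochains with differential $f\mapsto bf+Rf-(-1)^{|f|}fR'$.

For a finite ordered simplicial complex $\Sigma$, let $C(\Sigma)$ be the algebra of normalized cochains with the differential $b$. Given a labelling $x$ of the vertices by points of $M$, define $C(\Sigma;V)$ in the same way. Its cochains take values in $\mathrm{Hom}(V_{x_w},V_{x_v})$ on a simplex with first vertex $v$ and last vertex $w$.

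A $k$-simplex of $gl(V)$ is a labelling of $\Delta^k$ together with an MC element of $C(\Delta^k;V)$. Simplicial operators act by pullback, with identities inserted on collapsed edges. This is the dg nerve [Lu, §1.3.1] of the complexes $(V_x,\partial)$, with arrows pointing from later to earlier vertices. The subobject $GL(V)$ consists of the simplices whose edges are quasi-isomorphisms. For $n=2$ it is, up to this orientation, the nerve of the 2-groupoid of [dHS].

Each $gl(V)_k$ is a subset of a manifold. A map between such subsets is *smooth* if it locally extends smoothly. It is a *submersion* if it is locally isomorphic to a projection $W\times\mathbb R^m\to W$.

A $q$-simplex of $\mathrm{Map}_M(G,gl(V))$ is a smooth simplicial map $\Delta^q\times G\to gl(V)$ that labels each vertex $(i,x)$ by $x$. A $q$-simplex of $N_{dg}\mathrm{Rep}(G;V)$ is an MC element of $C(\Delta^q)\otimes A(G)$ whose components at the vertices of $\Delta^q$ are ruths and whose other components are normalized.

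Regard $M$ as a constant simplicial manifold. We define $\mathcal R(G,E)$ as the fibre over $E$ of the restriction $N_{dg}\mathrm{Rep}(G;V)\to N_{dg}\mathrm{Rep}(M;V)$.

### Three lemmas

**Lemma 1.** *Let $J$ be a dg ideal with $J\cdot J=0$. Let $\bar R$ have degree 1 and satisfy $c:=b\bar R+\bar R^2\in J$. Then $D=b+[\bar R,-]$ is a differential on $J$, and $Dc=0$. For $u\in J^1$, the element $\bar R+u$ is MC if and only if $Du=-c$.*

*In any complex with $Dh+hD=1$ and $Dc=0$, the map $u\mapsto Dhu-hc$ is a retraction onto the solutions of $Du=-c$.*

*Proof.* We have $D^2=[c,-]$, which vanishes on $J$. The equation $Dc=0$ is the Bianchi identity. The rest follows by substitution. ∎

For $i<m$ put $L^i_m=s_0G_{m-1}\cup\dots\cup s_iG_{m-1}$, and put $L_m=L_m^{m-1}$. These are unions of presheaves. A smooth map on $L_m^i$ is thus a family of smooth maps $f_0,\dots,f_i$ on $G_{m-1}$ with $f_js_l=f_ls_{j-1}$ for $l<j$.

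**Lemma 2.** *A smooth section over $L_m^i$ of a vector bundle on $G_m$ extends to $G_m$.*

*Proof.* The bundle is a summand of a trivial one, so it suffices to treat functions. Put $w_{-1}=0$ and $w_j=w_{j-1}+(f_j-w_{j-1}s_j)d_{j+1}$. The simplicial identities give $w_js_l=f_l$ for $l\le j$. ∎

**Lemma 3.** *A quasi-isomorphism between finite-dimensional complexes of equal graded dimension is homotopic to an isomorphism.*

*Proof.* Split each complex into its cohomology and a contractible complex. The contractible parts have equal graded dimension, so they are isomorphic. Chain maps that agree on cohomology are homotopic. ∎

### Proof of Theorem B(1)

Let $k\ge2$, and extend a horn $\Lambda^k_j$ by zero to an element $\bar R$. The kernel $J$ of $C(\Delta^k;V)\to C(\Lambda^k_j;V)$ is supported on two simplices, and $J\cdot J=0$.

Up to shift, $(J,D)$ is the cone of a map between Hom complexes. This map is $\pm\mathrm{id}$ for an inner horn, and composition with an edge for an outer horn. So $J$ is acyclic. After choosing a metric on $V$, we get the contraction $h=D^*(DD^*+D^*D)^{-1}$, which depends smoothly on the horn.

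By Lemma 1 the fillers form an affine bundle modelled on the image of the smooth projector $Dh$ on $J^1$. For $k=2$ the new edge is a quasi-isomorphism by two-out-of-three. For $k>n$ we have $J^0=0$, so the filler is unique.

Let $k=1$, and trivialize $V$ near the ends of an edge $\varphi:(x',\partial')\to(x,\partial)$. For a constant $h$ of degree $-1$, the map $\varphi\mapsto\varphi+\partial h+h\partial'$ is a diffeomorphism that preserves both ends. By Lemma 3 we may therefore assume that $\varphi$ is invertible. An invertible edge is freely specified by either end, the base point of the other end, and an element of $\prod_i GL(\mathrm{rk}\,V^i,\mathbb R)$. So both vertex maps are submersions. Identities show that they are surjective. ∎

### Proof of Theorem B(2)

The dual shuffle map $\nabla:C(\Sigma\times\Sigma')\to C(\Sigma)\otimes C(\Sigma')$ is a natural algebra homomorphism that commutes with the usual coboundary [EM, §17]. That coboundary equals $b+[e,-]$, where $e$ takes the value 1 on every nondegenerate edge. Since $\nabla e=e\otimes1+1\otimes e$, the map $\nabla$ also commutes with $b$. It preserves first and last vertices, so it extends to coefficients in $V$.

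A map $\Delta^q\times G\to gl(V)$ assigns to each $g\in G_p$ an MC element of $C(\Delta^q\times\Delta^p;V)$, smoothly and compatibly with the simplicial operators. Applying $\nabla$ gives a $q$-simplex of $N_{dg}\mathrm{Rep}(G;V)$. This defines the map in the theorem. It is bijective for $q=0$.

Consider a lifting problem for $\partial\Delta^q\subset\Delta^q$ with $q\ge1$. We solve it on $G_p$ by induction on $p$. For $g\in G_p$, the required MC element is prescribed on $\partial(\Delta^q\times\Delta^p)$, and its image under $\nabla$ is prescribed. Let $\bar R$ be the extension by zero of the boundary values.

Every interior simplex of the prism runs from $(0,0)$ to $(q,p)$. So the ideal of cochains vanishing on the boundary is $J\otimes H$, where
$$J=C(\Delta^q\times\Delta^p,\partial),\qquad H=\mathrm{Hom}(V_{v_pg},V_{v_0g}).$$
Cochains of positive simplicial degree annihilate this ideal on both sides. Hence it has square zero, $b$ is the usual coboundary on $J$, and $D$ is the tensor product differential.

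By the Eilenberg–Zilber theorem, $\nabla$ maps $J$ quasi-isomorphically onto the line $J'=C(\Delta^q,\partial)\otimes C(\Delta^p,\partial)$. Thus $J\cong J'\oplus Q$ with $Q$ contractible.

Now consider $Du=-c$. The $J'$-component of $u$ is prescribed, and it satisfies its part of the equation because the prescribed image is MC. By Lemma 1, the solutions for the $Q$-component form a smooth fibrewise retract of the vector bundle $(Q\otimes H)^1$ on $G_p$. The previous stage prescribes a solution over $L_p$. Extend it by Lemma 2 and apply the retraction. ∎

The simplicial object $GL(E)$ has $GL(E)_0=M$. Let $\mathrm{Map}_{M/}(G,GL(E))$ consist of the smooth maps $\Delta^q\times G\to GL(E)$ that restrict to the projection on $\Delta^q\times M$.

**Corollary 4.** *For a Lie $\infty$-groupoid $G$, the map $\mathrm{Map}_{M/}(G,GL(E))\to\mathcal R(G,E)$ is a trivial Kan fibration.*

*Proof.* For $G=M$ the map of Theorem B(2) is an isomorphism, so we may pass to the fibres over $E$. Every edge of $G$ is invertible up to 2-simplices, so every $R_1(g)$ is a quasi-isomorphism. Hence all the maps in the fibre land in $GL(E)$. ∎

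## 3. Geometric stacks

A *stack* is a hypercomplete sheaf of spaces on manifolds. We use the usual inductive definition of geometricity (see [PY, §2]), indexed as follows.

- A *0-geometric* stack is a manifold that may be non-Hausdorff or not second countable, and whose components may have different finite dimensions. It is its own atlas.
- A map $X\to X'$ is a *$k$-submersion* if, for each manifold $T\to X'$, the stack $X\times_{X'}T$ is $k$-geometric and has an atlas that is submersive over $T$. A *submersion* is a $k$-submersion for some $k$.
- A stack is *$(k+1)$-geometric* if it receives a surjective $k$-submersion, called an *atlas*, from a 0-geometric stack.

We use the following formal properties without comment.

- $k$-submersions are stable under composition and base change, and can be recognized locally on the target.
- The source of a $k$-submersion to a $k$-geometric stack is $k$-geometric.
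- A map of geometric stacks is a submersion if its composite with an atlas of the source is one.
- A submersion between $k$-geometric stacks is a $k$-submersion. If $k\ge1$ and the source is 0-geometric, it is a $(k-1)$-submersion.

The next lemma is a form of Pridham's theorem [P]. We adapt his construction, because manifolds lack finite limits.

**Lemma 5.** *Every $N$-geometric stack $Y$ is presented by a Lie $N$-groupoid with 0-geometric terms.*

*Proof.* We first show that *a geometric retract $W$ of a $k$-geometric stack $W'$ is $k$-geometric.* For $k=0$ this holds because the image of a smooth idempotent is a submanifold.

For $k>0$ choose atlases $A\to W$ and $\tilde A\to A\times_WW'$. After replacing $A$ by an open cover, the section $A\to A\times_WW'$ lifts to $\tilde A$. Then $A\to W$ is a retract of the $(k-1)$-submersion $\tilde A\to W'$. So for each manifold $T\to W$, the geometric stack $A\times_WT$ is a retract of $\tilde A\times_{W'}T$, and induction applies.

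For $r=-1,\dots,N-1$ we now construct a simplicial stack over $Y$ with two properties:

(a) its matching maps over $Y$ are surjective submersions, and are equivalences in degrees $>r$;

(b) its terms are $(N-1-r)$-geometric.

A horn map in degree $i$ is the matching map in degree $i$ followed by a base change of the matching map in degree $i-1$. So (a) makes the horn maps surjective submersions, and equivalences for $i>r+1$.

For $r=-1$ take the constant object $Y$. Let $X$ be the object for $r-1$, whose terms are $k$-geometric with $k=N-r$. Choose an atlas $S\to X_r$ and put
$$X'_i=X_i\times_{X_r^{\Delta([r],[i])}}S^{\Delta([r],[i])}.$$
The matching map of $X'\to X$ in degree $i$ is a base change of a product of copies of $S\to X_r$, one for each surjection $[r]\to[i]$. This gives (a).

For $i\le r$ choose such a surjection, together with a section. The geometric stack $X_i\times_{X_r}S$ is a retract of the $(k-1)$-geometric stack $S\times_{X_r}S$, where the first map is $S\to X_r\to X_i\to X_r$. So it is $(k-1)$-geometric. The same then holds for $X'_i$, which maps to it by a $(k-1)$-submersion.

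For $i>r$ the horn maps of $X'$ are equivalences or base changes of $S\to X_r$. Their targets are iterated fibre products of lower terms and lower horn objects along submersions. So (b) follows by induction on $i$.

For $r=N-1$ we obtain a Lie $N$-groupoid. It is a hypercover of $Y$, so it presents $Y$. ∎

One further step, with $S$ a cover by coordinate charts, gives a Lie $(N+1)$-groupoid whose terms embed in powers of $S$. These terms are Hausdorff and paracompact.

Put $\mathcal P=|GL(E)|$ and $I=M\times_{\mathcal P}M$.

**Proposition 6.**

1. *For a manifold $T$, the lifts of $(s,t):T\to M^2$ to $I$ form the union of those components of the Dold–Kan space of $\tau_{\le0}\Gamma(T,\mathrm{Hom}(s^*E,t^*E))$ that consist of fibrewise quasi-isomorphisms.*
2. *For a Lie $\infty$-groupoid $G$ with $G_0=M$, there is a natural equivalence $\mathrm{Map}_{M/}(|G|,\mathcal P)\simeq\mathcal R(G,E)$.*

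*Proof.* Put $\mathcal A(T)=C^\infty(T,GL(E)_\bullet)$. The smooth fillers of §2 make this a Kan complex. Let $\mathcal A\to\mathcal A'$ be a fibrant replacement in the local injective model structure [J], so that $\mathcal A'$ represents $\mathcal P$.

The path spaces of $\mathcal A(T)$ are the spaces described in (1), by [Lu, §1.3.1]. They satisfy descent in $T$, because the Hom complex is a bounded complex of fine sheaves and the condition on components is local. Sheafification is left exact, so $\mathcal A(T)\to\mathcal A'(T)$ is an equivalence on path spaces. This proves (1).

By Corollary 4, it remains to show that $\mathrm{Map}_{M/}(G,\mathcal A)\to\mathrm{Map}_{M/}(G,\mathcal A')$ is an equivalence. Let $k\ge1$, let $S$ be a presheaf of sets, and fix a map $S\times\partial\Delta^k\to\mathcal A$. Let $F(S)$ and $F'(S)$ be the simplicial sets of its extensions to $S\times\Delta^k$ with values in $\mathcal A$ and $\mathcal A'$. By the previous paragraph, $F(S)\simeq F'(S)$ when $S$ is a manifold.

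The fillers of a horn of dimension $\ge2$ form a smooth retract of a vector bundle. So by Lemma 2, the map $\mathcal A(G_m)\to\mathcal A(L_m^i)$ has the lifting property for such horns.

It therefore has the lifting property for the pushout-product $\iota$ of $\partial\Delta^k\subset\Delta^k$ with any horn inclusion. Indeed, $\iota$ adds no vertices, and it is a retract of its own pushout-product with an endpoint inclusion of $\Delta^1$. A prism over a simplex of positive dimension is filled by horns of dimension $\ge2$.

Hence $F(G_m)\to F(L_m^i)$ is a Kan fibration. The same holds for $F'$ by fibrancy. The simplicial identities give a pushout
$$L_m^i=L_m^{i-1}\sqcup_{L_{m-1}^{i-1}}G_{m-1},$$
which $F$ and $F'$ both send to a homotopy pullback. By induction, $F(L^i_m)\simeq F'(L^i_m)$.

The same lifting property shows that the spaces $\mathrm{Map}_{M/}(\mathrm{sk}_kG,\mathcal A)$ form a tower of Kan fibrations starting from a point. The fibres at stage $k$ are fibres of $F(G_k)\to F(L_k)$. The tower for $\mathcal A'$ has the same description with $F'$. So the two towers are levelwise equivalent, and so are their limits. ∎

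## 4. Smooth models

A stack with a map $(s,t)$ to $M^2$ is **admissible** if it is geometric and both $s$ and $t$ are submersions. The admissible manifolds, with all smooth maps over $M^2$ and with open covers, form a site. Let $j^*$ denote restriction of stacks over $M^2$ to this site.

The functor $j^*$ preserves limits. It also preserves colimits, since sheafification is computed on the open subsets of each manifold separately. Every admissible stack $X$ is an iterated colimit of admissible manifolds, by taking Čech nerves of atlases. Hence, for every stack $Z$ over $M^2$,
$$\mathrm{Map}_{M^2}(X,Z)\simeq\mathrm{Map}(j^*X,j^*Z).$$

A **model** of $Z$ is an admissible stack $Z^\flat$ with an equivalence $j^*Z^\flat\simeq j^*Z$. By the formula above, it comes with a map $Z^\flat\to Z$ such that
$$\mathrm{Map}_{M^2}(X,Z^\flat)\simeq\mathrm{Map}_{M^2}(X,Z)\quad\text{for all admissible }X.\tag{1}$$
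Thus $Z\mapsto Z^\flat$ is a partially defined right adjoint. In particular, models are unique and functorial.

*Example.* For $E=(\mathbb R\xrightarrow{x^2}\mathbb R)$ on the line, the chain isomorphisms between fibres form the singular set $\{y^2\varphi_0=\varphi_1x^2\}$. On an admissible manifold this equation forces $y=\lambda x$ for a unique nowhere-zero smooth function $\lambda$. So the model is $\mathbb R\times(\mathbb R^\times)^2$, with coordinates $(x,\lambda,\varphi_0)$.

**Lemma 7.** *Let $U\to Z$ be a map over $M^2$ with $U$ admissible. Suppose that every map from an admissible manifold to $Z$ lifts locally to $U$. Suppose also that $U\times_ZU$ has a model whose first projection to $U$ is a $k$-submersion. Then $Z$ has a model, and $U\to Z^\flat$ is a surjective $k$-submersion.*

*Proof.* Let $U_1$ be the given model. By symmetry its second projection is also a $k$-submersion. The stacks $U_m=U_1\times_U\dots\times_UU_1$ are admissible, and they are models of the terms of the Čech nerve of $U\to Z$. By functoriality and uniqueness of models they form a groupoid object.

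Put $Z^\flat=|U_\bullet|$. The base change of the surjection $U\to Z^\flat$ along itself is $U_1\to U$. So $U\to Z^\flat$ is a $k$-submersion, and $Z^\flat$ is admissible. Finally, $j^*Z^\flat$ is the realization of the Čech nerve of the surjection $j^*U\to j^*Z$, which is $j^*Z$. ∎

Let $W\to M^2$ be a manifold for which $s$ is a submersion. Regard a subset $Z\subset W$ as the sheaf of smooth maps with image in $Z$. Call $Z$ **homogeneous of length $r$** if there are trivial vector bundles on $W$ and bundle maps
$$0\to P_r\to\dots\to P_1\xrightarrow{\ \delta\ }P_0\xrightarrow{\ \rho\ }\ker ds$$
with the three properties below. Here $Y_1,\dots,Y_m$ are the images under $\rho$ of the frame of $P_0$, and $\gamma:T\to Z$ is any map over $M^2$ from an admissible manifold.

- **(H1)** The local flows of the $Y_i$ preserve $Z$.
- **(H2)** The pullback of the sequence along $\gamma$ is exact at each $\gamma^*P_i$, as a sequence of sheaves of smooth sections.
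- **(H3)** If $\xi$ is a local vector field on $T$ with $ds(\xi)=0$, then $d\gamma(\xi)$ is locally the image of a smooth section of $\gamma^*P_0$.

A **chart** of $Z$ is an admissible manifold $U$ with a map $z:U\to Z$ and a frame $\tilde Y_1,\dots,\tilde Y_m$ of $\ker ds\subset TU$ such that $dz(\tilde Y_i)=Y_i\circ z$.

**Proposition 8.** *A homogeneous subset $Z$ of length $r$ has a model. The disjoint union of its charts maps to $Z^\flat$ by a surjective $r$-submersion.*

*Proof.* **Step 1. Every $\gamma:T\to Z$ as above factors locally through a chart.**

At a given point of $T$, the kernels of $ds$ and $dt$ have a common complement. So there are local coordinates $(x,v)\in B\times\mathbb R^k$, with the point at $(x_0,0)$, in which $s(x,v)=x$ and $B\times0$ is admissible. Put $\sigma(x)=\gamma(x,0)$. With $\Phi^i$ the flow of $Y_i$, define
$$z(x,a)=\Phi^1_{a_1}\cdots\Phi^m_{a_m}\sigma(x)$$
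on a small neighbourhood $U$ of $(x_0,0)$ in $B\times\mathbb R^m$. Then $U$ is admissible, and $z$ lands in $Z$ by (H1).

By (H3), $\partial z/\partial a=\rho\,\mu$ for a smooth $m\times m$ matrix $\mu(x,a)$. At $a=0$ we have $\rho(\mu(x,0)-1)=0$. So (H2) for $\sigma$ gives $\mu(x,0)-1=\delta(\sigma(x))\kappa(x)$ with $\kappa$ smooth.

Replace $\mu$ by $\mu-\delta(z(x,a))\kappa(x)$. This does not change $\rho\mu$, by (H2) for $z$, and now $\mu(x,0)=1$. After shrinking $U$, the frame $(\partial/\partial a)\mu^{-1}$ makes $U$ a chart.

By (H3), $\partial\gamma/\partial v=\rho\,c(x,v)$ for a smooth matrix $c$. Consider the differential equation on $U$
$$\dot u(\tau)=\sum_i\big(c(x,\tau v)v\big)_i\,\tilde Y_i(u(\tau)),\qquad u(0)=(x,0).$$
For $v=0$ its solution is constant. So for $(x,v)$ near $(x_0,0)$ the solution exists on $[0,1]$ and depends smoothly on $(x,v)$. The curves $z(u(\tau))$ and $\gamma(x,\tau v)$ solve the same initial value problem on $W$. Hence $\gamma(x,v)=z(u(1))$.

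**Step 2. For two charts $(U,z)$ and $(U',z')$, the set**
$$Z'=\{(u,u'):z(u)=z'(u')\}\subset W'=U\times_{s,M,s}U'$$
**is homogeneous of length $\max(r-1,0)$.**

Map $W'$ to $M^2$ through $U$, and pull the $P_i$ back to $W'$ through $z'$. The two frames identify $\ker ds\subset TW'$ with $P_0\oplus P_0$. Put
$$P_0'=P_0\oplus P_1,\qquad P_i'=P_{i+1}\ \ (i\ge1),\qquad \rho'(a,f)=(a,\,a+\delta f).$$
The other maps are the given ones, with $P_2$ mapping into the summand $P_1$.

The fields $(\tilde Y_i,\tilde Y_i')$ move $z(u)$ and $z'(u')$ by the same flow. The fields $(0,\delta f)$ move neither, since $\rho\delta=0$ along $z'$. This proves (H1).

We have $\rho'(a,f)=0$ if and only if $a=0$ and $\delta f=0$. So (H2) for $Z'$ follows from (H2) for $Z$.

For (H3), let $\gamma=(\gamma_1,\gamma_2)$ and write $d\gamma(\xi)=(a,a')$. Differentiating $z\gamma_1=z'\gamma_2$ gives $\rho(a'-a)=0$. By (H2) for $Z$, locally $a'-a=\delta f$. Thus $d\gamma(\xi)=\rho'(a,f)$.

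Moreover, *every chart $U''$ of $Z'$ maps submersively to $U$.* Indeed, $U''\to U$ commutes with the submersions $s$, and on $\ker ds$ its derivative is the projection $P_0\oplus P_1\to P_0$.

**Step 3. Induction on $r$.** By Step 1 and Lemma 7, it suffices to show that each $Z'$ has a model whose map to $U$ is an $r$-submersion.

Let $r\ge1$. By induction, $Z'$ has an $r$-geometric model whose charts form an atlas. These charts are submersive over $U$, as required.

Let $r=0$. Let $\mathcal E\to U$ be the étale space of germs of smooth maps $\psi:U\to U'$ with $z'\psi=z$. It is 0-geometric and étale over $U$. We claim that evaluation $\mathcal E\to Z'$ makes it a model.

The charts of $Z'$ are now étale over $U$, so they are locally graphs of such maps $\psi$. By Step 1 applied to $Z'$, the map $j^*\mathcal E\to j^*Z'$ is surjective.

For injectivity, note that $\rho$ is injective on sections along $z$, by (H2). So every $\psi$ satisfies $d\psi(\tilde Y_i)=\tilde Y_i'\circ\psi$. Suppose $\psi_1\gamma=\psi_2\gamma$ near $p$, for a map $\gamma:T\to U$ from an admissible manifold. The set where $\psi_1=\psi_2$ contains a local section of $s$ through $\gamma(p)$. It is also invariant under the local flows of the $\tilde Y_i$, which span $\ker ds$. So it is a neighbourhood of $\gamma(p)$, and the two germs agree. ∎

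## 5. Proof of Theorem A

**Lemma 9.** *A locally real-analytic complex is tame. If $E$ is tame, then locally there is an exact sequence of free $C^\infty$-modules of finite rank*
$$0\to P_r\to\dots\to P_0\to\Gamma(TM\oplus\mathrm{End}^0V)\xrightarrow{\ \ell\ }\Gamma(\mathrm{End}^1V)\tag{2}$$
*with $r\le\max(\dim M-2,0)$. It remains exact after pullback along any submersion.*

*Proof.* The first claim follows as in [LLS]. By Oka's coherence theorem and the syzygy theorem, the analytic kernel of $\ell$ locally has a finite free resolution. Smooth germs are flat over analytic germs [Ma, Ch. VI], so this gives a resolution of $K_E$.

Now let $E$ be tame. The sequence (2) resolves $\operatorname{coker}\ell$, with $P_r$ in degree $r+2$. The Koszul complex of local coordinates shows that $\mathrm{Tor}_i^{C^\infty_x}(-,\mathbb R)=0$ for $i>\dim M$. So if $r\ge1$ and $r+2>\dim M$, then $P_r\to P_{r-1}$ is injective on the fibre at $x$. It then splits near $x$, and we can shorten the resolution.

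For the last claim it suffices to treat projections $O\times\mathbb R^k\to O$. The sheaves in (2) and the kernels are fine, so sections over $O$ form an exact sequence of Fréchet spaces. The functor $C^\infty(\mathbb R^k,-)$ preserves kernels. It equals $C^\infty(\mathbb R^k)\hat\otimes_\pi-$, so it also preserves surjections of Fréchet spaces [T, Chs. 43, 44, 50]. ∎

**Proposition 10.** *If $E$ is tame, then $I$ has an $(N-1)$-geometric model $I^\flat$.*

*Proof.* Let $O,O'\subset M$ be open sets that trivialize $V$, with (2) defined on $O'$. Put
$$W=O\times O'\times\prod_iGL(\mathrm{rk}\,V^i,\mathbb R),\qquad\Psi(x,y,\varphi)=\varphi^{-1}\partial(y)\varphi-\partial(x),$$
with $s=x$ and $t=y$. The set $Z=\Psi^{-1}(0)$ consists of the chain isomorphisms $E_x\to E_y$.

Identify $\ker ds$ with $t^*(TM\oplus\mathrm{End}^0V)$ by $(v,\alpha)\mapsto(0,v,\alpha\varphi)$. Then
$$d\Psi(v,\alpha)=\varphi^{-1}\ell(v,\alpha)\varphi .$$
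The bundles $t^*P_i$ make $Z$ homogeneous of length $r\le N-2$. Property (H1) holds because $d\Psi(Y_i)=0$. Properties (H2) and (H3) hold because $\Psi\gamma=0$ and (2) stays exact along the submersion $t\gamma$. By Proposition 8, $Z$ has a model with an atlas that is an $(N-2)$-submersion.

Next we show that $Z\to I$ is an $(N-2)$-submersion. By Proposition 6(1), a map $T\to I$ over $O\times O'$ is given by a quasi-isomorphism $\psi:s^*E\to t^*E$. Consider the stack of pairs consisting of a chain map $\varphi$ and a path from $\psi$ to $\varphi$. It is the Dold–Kan stack of the complex of vector bundles
$$\mathrm{Hom}^{1-n}(s^*V,t^*V)\to\dots\to\mathrm{Hom}^{-1}(s^*V,t^*V),$$
with the last term placed in degree 0. A point $h$ corresponds to $\varphi=\psi+\partial h+h\partial$.

The stack of a complex of $k+1$ vector bundles in degrees $-k,\dots,0$ is $k$-geometric and submersive over $T$. This follows by induction: the degree-zero bundle is an atlas, whose fibres are locally the stack of the remaining $k$ terms. The fibre product $Z\times_IT$ is the open substack on which $\varphi$ is invertible. Since $\max(n-2,0)\le N-2$, the claim follows.

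Cover $M^2$ by such products $O\times O'$. Let $Z_\beta$ be the resulting sets, and put $U=\coprod_\beta Z_\beta^\flat$. By Lemma 3, and because invertibility is an open condition, every $\psi$ is locally homotopic to an isomorphism. So every map from an admissible manifold to $I$ lifts locally to $\coprod Z_\beta$, and hence to $U$.

The stack $U\times_I\coprod Z_\beta$ maps to $U$ by an $(N-2)$-submersion. It is therefore admissible, and it is a model of $U\times_IU$. Lemma 7 now gives a model $I^\flat$ with an atlas that is an $(N-2)$-submersion. ∎

*Proof of Theorem A.* Let $I_\bullet$ be the Čech nerve of $M\to\mathcal P$. Thus $I_k=I\times_M\dots\times_MI$ lies over $M^{k+1}$. Put
$$I_k^\flat=I^\flat\times_M\dots\times_MI^\flat,\qquad I_0^\flat=M.$$
Call a stack over $M^{k+1}$ admissible if it is geometric and all $k+1$ projections to $M$ are submersions. Then $I_k^\flat$ is admissible. Applying (1) to each factor gives
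$$\mathrm{Map}_{M^{k+1}}(X,I_k^\flat)\simeq\mathrm{Map}_{M^{k+1}}(X,I_k)\quad\text{for all admissible }X.\tag{3}$$

Let $\mathcal C\to\Delta^{op}$ be the $\infty$-category of pairs $([k],X\to M^{k+1})$. Its morphisms are the maps of stacks covering a simplicial operator $M^{k+1}\to M^{l+1}$. An admissible stack stays admissible after composition with any such operator, including a degeneracy.

Hence (3) says that $I_k^\flat\to I_k$ is a coreflection into the full subcategory of admissible objects of $\mathcal C$. Coreflections are functorial. So the $I^\flat_k$ form a simplicial object with a map $I_\bullet^\flat\to I_\bullet$. For every simplicial object $X_\bullet$ over $M^{\bullet+1}$ with admissible terms,
$$\mathrm{Map}_{M^{\bullet+1}}(X_\bullet,I^\flat_\bullet)\simeq\mathrm{Map}_{M^{\bullet+1}}(X_\bullet,I_\bullet).\tag{4}$$

Suppose $[k]=S\cup S'$, where $S\cap S'$ is a single point. Then $I^\flat_S\times_MI^\flat_{S'}$ is admissible and also satisfies (3), so it is equivalent to $I_k^\flat$. Thus $I^\flat_\bullet$ is a groupoid object.

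Put $Y=|I_\bullet^\flat|$. It comes with maps $M\to Y\to\mathcal P$, and it is canonical because models are unique. The Čech nerve of $M\to Y$ is $I_\bullet^\flat$. By Proposition 10, $M\to Y$ is a surjective $(N-1)$-submersion, so $Y$ is $N$-geometric. Let $GL^\flat(E)$ be a Lie $N$-groupoid presenting $Y$, as given by Lemma 5.

For any stack $Y'$ under $M$, the Čech nerve of $M\to Y'$ is $Y'\times_{Y'^{\bullet+1}}M^{\bullet+1}$. So maps from $G_\bullet$ to this nerve over $M^{\bullet+1}$ are the same as maps $|G|\to Y'$ under $M$. The vertex maps of a Lie $\infty$-groupoid are submersions, so (4) applies to $G_\bullet$. Together with Proposition 6(2), this gives
$$\mathrm{Map}_{M/}(|G|,Y)\simeq\mathrm{Map}_{M/}(|G|,\mathcal P)\simeq\mathcal R(G,E).\qquad∎$$

*Remark.* Let $V$ have two terms, and let $E$ be the tautological complex on the total space of $\mathrm{End}^1V$. It is locally linear, hence tame. Here $GL(E)=GL(V)$ is already Lie, so $I^\flat=I$. Thus $GL^\flat(E)$ is the 2-groupoid of [dHS].

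## 6. Proof of Theorem C

**(1)** Trivialize $V$ near the base point of a differential $\partial_0$. Split the fibre as $H\oplus B\oplus C$, where $\partial_0$ maps $C$ isomorphically onto $B$ and vanishes on $H\oplus B$.

For a nearby differential $\partial$, put $\beta=\partial|_C$. The fibre is then $H\oplus\beta C\oplus C$, and $\partial$ vanishes on $\beta C$. Write $\partial|_H=\varepsilon+\beta a+a'$, with $\varepsilon:H\to H$ and $a,a':H\to C$. Then
$$\partial^2|_H=\varepsilon^2+\beta(a\varepsilon+a')+a'\varepsilon .$$
This vanishes if and only if $\varepsilon^2=0$ and $a'=-a\varepsilon$. So near $\partial_0$, the space $GL(V)_0$ is the product of a manifold with $\{\varepsilon\in\mathrm{End}^1H:\varepsilon^2=0\}$.

If $\partial_0$ is good, the equation $\varepsilon^2=0$ holds identically and all nearby differentials are good. If $\partial_0$ is bad, an arbitrarily small $\varepsilon$ of rank one lowers the dimension of the cohomology, and repeating this reaches a good differential. So the good locus is an open dense manifold.

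The good locus is invariant under quasi-isomorphism. Every horn is built from a vertex by filling smaller horns. So Theorem B(1) shows inductively that the simplices and horns over the good locus form manifolds, and that they make up a Lie $n$-groupoid.

**(2)** We use the derivative complex of Green and Lazarsfeld [GL]. Let $F$ be a complex of vector bundles on a manifold $U$, and let $u\in U$. Differentiating the differential in a local frame defines a linear map
$$\theta:T_uU\to\mathrm{End}^1H(F_u).$$
Differentiating $\partial^2=0$ twice along a line gives $2\partial'\partial'=-\partial\partial''-\partial''\partial$. Hence $\theta(\xi)^2=0$ for all $\xi$. Differentiating the equation of a chain map shows that $\theta$ is invariant under smooth families of quasi-isomorphisms.

Suppose that an open substack containing a bad $\partial_0$ is presented by a Lie $\infty$-groupoid with object manifold $U$. Choose $u\in U$ above $\partial_0$. Near $u$, the map $U\to|GL(V)|$ is given by a complex $F$. Fix a quasi-isomorphism between $F_u$ and $\partial_0$, and use it to identify $H(F_u)$ with $H$.

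Let $\varepsilon\in\mathrm{End}^1H$ satisfy $\varepsilon^2=0$. The curve $\partial_0+\tau\varepsilon$ lifts, near $\tau=0$ and up to quasi-isomorphism, to a curve in $U$. The fixed quasi-isomorphism gives an arrow from the initial point of this curve to $u$. Since the source map is a submersion, this arrow extends along the curve. We thus obtain a lift through $u$ that is compatible with the fixed identification.

Therefore $\varepsilon$ lies in the image of $\theta$. Since $\partial_0$ is bad, there are maps $\varepsilon_1:H^i\to H^{i+1}$ and $\varepsilon_2:H^{i+1}\to H^{i+2}$ with $\varepsilon_2\varepsilon_1\neq0$. Each has square zero, so $\varepsilon_1+\varepsilon_2$ lies in the image of the linear map $\theta$. But $(\varepsilon_1+\varepsilon_2)^2=\varepsilon_2\varepsilon_1\ne0$, a contradiction.

The last sentence of (2) follows from this and from (1), because bad differentials exist exactly when $\partial_0=0$ is bad.

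**(3)** Let $Z$ be the space of chain isomorphisms between fibres of $E$. The proof in Proposition 10 that $Z\to I$ is a submersion did not use tameness. So $\tilde Z=(M\times_YM)\times_IZ$ is geometric and submersive over $M$ via $s$.

Fix an atlas $U\to\tilde Z$, and a lift $\sigma$ to $U$ of the unit section near a point $x\in M$. The derivative of $U\to Z$ maps the sections of the vector bundle $\sigma^*\ker ds$ to $K_E$. We show that this map is onto the stalk at $x$.

Represent a germ of $K_E$ by a compactly supported section $\kappa$. Its flow is a strict representation on $E$ of the action groupoid $\mathbb R\ltimes M$. By hypothesis, the flow $\mathbb R\times M\to Z$ lifts to a map to $\tilde Z$ that extends the unit section. Since $U\to\tilde Z$ is a submersion, this lifts near $(0,x)$ to a map to $U$ that extends $\sigma$. The time derivative of this lift at $0$ maps to $\kappa$. So the stalk is finitely generated.

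Finally, take $E=(\mathbb R\xrightarrow{f}\mathbb R)$ on the line, with $f(x)=e^{-1/x}$ for $x>0$ and $f(x)=0$ otherwise. The equation $\ell(v,\alpha)=0$ says that $v-x^2(\alpha_1-\alpha_0)$ vanishes for $x\ge0$. So the stalk of $K_E$ at $0$ has as a direct summand the ideal $\mathfrak i$ of germs vanishing for $x\geq0$. Since $\mathfrak i=x\mathfrak i\ne0$, Nakayama's lemma shows that this stalk is not finitely generated. ∎
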